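# Kahane's conjecture from Hardy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahane conjectured in 1962 that a continuous unimodular function $F$ on the circle with $\|F^n\|_A=o(\log|n|)$ is a constant multiple of a character. Ohrysko recently proved this using a non-harmonic extension of the solution of Littlewood's conjecture. We show that it follows in a few lines from Hardy's classical inequality for $H^1$ and the intermediate value theorem. The same argument, with a Riesz product added, gives Ohrysko's lower bound for averages, now with absolute constants.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For a continuous function $g$ on $\mathbb T$ put
$$
c_k(g)=\frac1{2\pi}\int_0^{2\pi}g(x)e^{-ikx}\,dx,\qquad
\|g\|_A=\sum_{k\in\mathbb Z}|c_k(g)|\in[0,\infty].
$$
The functions of finite norm form the Wiener algebra $A$. It is a Banach algebra closed under conjugation, and $\|g\|_\infty\le\|g\|_A$. For real $\varphi$ we write $\operatorname{osc}\varphi=\max\varphi-\min\varphi$.

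**Theorem 1 (Kahane's conjecture; Ohrysko [12]).** *Let $F$ be continuous on $\mathbb T$ with $|F|=1$. If $\|F^n\|_A=o(\log|n|)$ as $|n|\to\infty$, then $F(x)=e^{i(mx+b)}$ for some $m\in\mathbb Z$ and $b\in\mathbb R$.*

### Previous work

Beurling and Helson [1] obtained this conclusion when the norms $\|F^n\|_A$ are bounded. Kahane [5, 6] conjectured Theorem 1 and showed that $o$ cannot be replaced by $O$. The conclusion was then proved under the following growth conditions:

- $o\big((\log\log n/\log\log\log n)^{1/12}\big)$, by Lebedev [9];
- $o\big((\log n)^{1/22}(\log\log n)^{-3/11}\big)$, by Konyagin and Shkredov [8];
- $O\big((\log n)^{1/8-\varepsilon}\big)$, by Sanders [13].

To my knowledge, Ohrysko's is the only previous proof of Theorem 1. It cuts off the phase, samples it on a finite subgroup, and perturbs it linearly to separate the samples. It then orders the samples and applies the non-harmonic Littlewood inequality of Jaming, Kellay and Saba [4]. That inequality, which is quoted there without proof, is an explicit form of Nazarov's extension [11] of the solution of Littlewood's conjecture [7, 10].

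### What is new

We derive Theorem 1 from the following inequality, whose proof takes a few lines.

**Theorem 2.** *For every continuous $\varphi:\mathbb T\to\mathbb R$,*
$$
\int_{\mathbb R}\|e^{it\varphi}\|_A\,\frac{1-\cos t}{t^2}\,dt\ \ge\ \log(1+\operatorname{osc}\varphi).
$$

Our proof of Theorem 1 uses no form of Littlewood's conjecture, and no cutoff, sampling, perturbation or ordering. It is complete in Sections 2 and 3, including a proof of Hardy's inequality.

We keep one idea from [12]: apply an inequality of Hardy type in the variable $t$ to each Fourier coefficient in $x$, and then sum. In [12] each summand is bounded below separately, which is why a Littlewood inequality is needed. Our observation is that it is better to *sum first*. The sum reassembles Wiener norms. These dominate supremum norms, which the intermediate value theorem bounds below.

Ohrysko also proves a stronger statement [12, Theorem 1.2]. For nonconstant real $\varphi\in A$, the mean of $\|e^{it\varphi}\|_A$ over any interval of length $T\ge T_\varphi$ is at least $c_\varphi\log T$. Section 4 recovers this, with constants that do not depend on the shape of $\varphi$.

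**Theorem 3.** *Let $\varphi:\mathbb T\to\mathbb R$ be continuous, with $d=\operatorname{osc}\varphi>0$. For all $a\in\mathbb R$ and $T>0$,*
$$
\frac1T\int_a^{a+T}\|e^{it\varphi}\|_A\,dt\ \ge\ \frac1{8\pi}\log(dT)-2 .
$$

Section 5 shows that the hypothesis of Theorem 1 can be weakened to $\limsup\|F^n\|_A/\log n<1/\pi$. This is within a factor $2$ of the best possible constant.

## 2. Hardy's inequality

We need the textbook inequality of Hardy [3, p. 48] in the following form. We include the standard proof.

**Lemma.** *Let $f\in L^1(\mathbb R)$, and put $a_j=\int_{\mathbb R}f(t)e^{-ijt}\,dt$ for $j\in\mathbb Z$. Then*
$$
\sum_{j\ge0}\frac{|a_j|}{j+1}\le\pi\int_{\mathbb R}|f(t)|\,dt+\pi\sum_{j<0}|a_j| .
$$

*Proof.* Norms on the unit circle refer to normalized measure. We first show that every polynomial $P(z)=\sum_{j\ge0}p_jz^j\not\equiv0$ satisfies
$$
\sum_{j\ge0}\frac{|p_j|}{j+1}\le\pi\|P\|_1. \tag{1}
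$$
By considering $P(rz)$ with $r\uparrow1$, we may assume that $P$ has no zeros on the circle. Let $B$ be the finite Blaschke product formed from the zeros of $P$ in the unit disc. Then $P/B$ is holomorphic and zero-free on a slightly larger disc, so it has a holomorphic square root $v$ there. With $u=Bv$ we have $P=uv$, and $|u|^2=|v|^2=|P|$ on the circle.

Let $U,V$ be obtained from $u,v$ by replacing the Taylor coefficients by their moduli. This preserves $L^2$ norms, and the $j$th coefficient of $UV$ is at least $|p_j|$. Since $\frac1{2\pi}\int_0^{2\pi}i(t-\pi)e^{i(j+1)t}\,dt=\frac1{j+1}$ for $j\ge0$,
$$
\sum_{j\ge0}\frac{|p_j|}{j+1}
\le\frac1{2\pi}\int_0^{2\pi}i(t-\pi)e^{it}\,(UV)(e^{it})\,dt
\le\pi\|U\|_2\|V\|_2=\pi\|P\|_1 .
$$

For the lemma we may assume $\sum_{j<0}|a_j|<\infty$. The periodic function
$$
f_0(t)=2\pi\sum_{l\in\mathbb Z}f(t+2\pi l)-\sum_{j<0}a_je^{ijt}
$$
has Fourier series $\sum_{j\ge0}a_je^{ijt}$, and $\|f_0\|_1\le\int_{\mathbb R}|f|+\sum_{j<0}|a_j|$. Its Fejér means have $L^1$ norm at most $\|f_0\|_1$. Apply (1) to them and pass to the limit. ∎

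## 3. Proof of Kahane's conjecture

The Fejér kernel $K(t)=(1-\cos t)/(\pi t^2)$ is a probability density on $\mathbb R$, and
$$
\int_{\mathbb R}K(t)e^{itu}\,dt=\Delta(u):=\max(1-|u|,0).
$$

**Proof of Theorem 2.** Adding a constant to $\varphi$, we may assume that its range is $[0,d]$. For $j\in\mathbb Z$ put
$$
g_j(x)=\Delta(\varphi(x)-j)=\int_{\mathbb R}K(t)\,e^{it\varphi(x)}e^{-ijt}\,dt .
$$
If $j<0$, then $g_j=0$, because $\varphi\ge0$. If $0\le j\le d$, then $\|g_j\|_A\ge\|g_j\|_\infty=1$, because $\varphi$ takes the value $j$.

Fix $k\in\mathbb Z$ and apply the Lemma to $f(t)=K(t)\,c_k(e^{it\varphi})$. By Fubini's theorem $a_j=c_k(g_j)$, which vanishes for $j<0$. Therefore
$$
\sum_{j\ge0}\frac{|c_k(g_j)|}{j+1}\le\pi\int_{\mathbb R}K(t)\,|c_k(e^{it\varphi})|\,dt .
$$
All terms are nonnegative, so we may sum over $k$:
$$
\pi\int_{\mathbb R}K(t)\,\|e^{it\varphi}\|_A\,dt
\ \ge\ \sum_{j\ge0}\frac{\|g_j\|_A}{j+1}
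\ \ge\ \sum_{0\le j\le d}\frac1{j+1}\ \ge\ \log(1+d).\qquad\blacksquare
$$

**Proof of Theorem 1.**

*Step 1: passing to real exponents.* This routine step uses only $\|F^n\|_A=O(\log|n|)$. Taking $n$ large gives $F=F^{n+1}\overline{F^n}\in A$, so every integer power of $F$ lies in $A$. Write $F(x)=e^{imx}e^{i\varphi(x)}$, where $m$ is the winding number and $\varphi:\mathbb T\to\mathbb R$ is continuous. Then $\|e^{in\varphi}\|_A=\|F^n\|_A$ for $n\in\mathbb Z$.

We claim that $\varphi\in A$. Choose a real trigonometric polynomial $p$ with $\|\varphi-p\|_\infty\le1$, and a smooth $2\pi$-periodic function $h$ with $h(y)=y$ on $[-1,1]$. Then
$$
\varphi-p=h\circ(\varphi-p)=\sum_{n\in\mathbb Z}c_n(h)\,e^{in\varphi}e^{-inp}.
$$
The coefficients $c_n(h)$ decay faster than any power of $|n|$, and two integrations by parts give $\|e^{-inp}\|_A=O(n^2)$. So the series converges in $A$, which proves the claim. Consequently
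$$
\|e^{it\varphi}\|_A\le e^{\|\varphi\|_A}\,\|F^{\lfloor t\rfloor}\|_A\qquad(t\in\mathbb R). \tag{2}
$$

*Step 2: conclusion.* By (2) and the hypothesis, there is a constant $C$ such that $\|e^{it\varphi}\|_A\le C+\frac14\log(1+|t|)$ for all real $t$. Theorem 2, applied to $N\varphi$ with $N\ge1$, gives
$$
\log(1+N\operatorname{osc}\varphi)
\le\pi\int_{\mathbb R}K(t)\Big(C+\tfrac14\log N+\tfrac14\log(1+|t|)\Big)dt
=\frac\pi4\log N+O(1).
$$
Since $\pi/4<1$, letting $N\to\infty$ forces $\operatorname{osc}\varphi=0$. Thus $\varphi$ is a constant $b$. ∎

## 4. Averages over arbitrary intervals

For Theorem 3 we replace $K$ by a density supported in $[a,a+T]$. The functions $g_j$ with $j<0$ then no longer vanish, but they are exponentially small in the supremum norm. A Riesz product, the classical device from the theory of Sidon sets, shows that this suffices.

**Proof of Theorem 3.** Let $Q$ denote the average in the theorem, and put $n=\lfloor\sqrt{dT/8}\rfloor$. If $n\le1$, the claimed bound is negative, so assume $n\ge2$.

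Replace $\varphi$ by $\frac nd(\varphi-\min\varphi)$ and $(a,T)$ by $\frac dn(a,T)$. This changes neither $Q$ nor $T\operatorname{osc}\varphi$. We may therefore assume that $\varphi$ has range $[0,n]$ and that $T\ge8n$. Choose points $x_0,\dots,x_{n-1}$ with $\varphi(x_j)=j$.

*The Riesz product.* For continuous $g$ and $\omega=(\omega_0,\dots,\omega_{n-1})\in\mathbb T^n$ put
$$
Lg(\omega)=\sum_{\sigma\in\{-1,0,1\}^n}2^{-\sum_j|\sigma_j|}\;g\Big(\sum_j\sigma_jx_j\Big)\,e^{i\sigma\cdot\omega}.
$$
With normalized measure on $\mathbb T^n$, we have
$$
\|Lg\|_\infty\le2^n\|g\|_\infty,\qquad
\|Lg\|_1\ge\tfrac12|g(x_j)|,\qquad
\|Lg\|_1\le\|g\|_A . \tag{3}
$$
The first inequality holds because the weights sum to $2^n$. The second holds because $\frac12g(x_j)$ is the coefficient of $e^{i\omega_j}$ in $Lg$. The third holds because $L$ maps $e^{ikx}$ to $\prod_j\big(1+\cos(\omega_j+kx_j)\big)$, which is nonnegative and has mean $1$.

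*The density.* Let $w$ be the convolution of the uniform probability density on $[a+T/4,\,a+3T/4]$ with $n$ copies of the uniform probability density on $[-2,2]$. Then $0\le w\le2/T$. Since $2n\le T/4$, the support of $w$ lies in $[a,a+T]$. The function $W(u)=\int w(t)e^{itu}\,dt$ satisfies
$$
W(0)=1,\qquad |W(u)|\le\Big|\frac{\sin2u}{2u}\Big|^n\le|2u|^{-n}\quad(u\ne0).
$$

*Hardy's inequality.* Put $g_j(x)=W(\varphi(x)-j)$. For $0\le j<n$ we have $g_j(x_j)=1$, so $\|Lg_j\|_1\ge\frac12$ by (3). For $j<0$ we have $\varphi-j\ge|j|$, so (3) gives
$$
\sum_{j<0}\|Lg_j\|_\infty\le\sum_{j<0}2^n|2j|^{-n}\le\sum_{j\ge1}j^{-2}<2 .
$$
Fix $\omega$ and apply the Lemma to $f(t)=w(t)\,L(e^{it\varphi})(\omega)$. Since $Lg(\omega)$ is a finite linear combination of values of $g$, we have $a_j=Lg_j(\omega)$. Hence
$$
\sum_{j=0}^{n-1}\frac{|Lg_j(\omega)|}{j+1}\le\pi\int w(t)\,|L(e^{it\varphi})(\omega)|\,dt+2\pi .
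$$
Integrating over $\omega$ and using (3), we obtain
$$
\tfrac12\log(n+1)\le\pi\int w(t)\,\|e^{it\varphi}\|_A\,dt+2\pi\le2\pi Q+2\pi .
$$
As $(n+1)^2>dT/8$, this gives $Q\ge\frac1{8\pi}\log(dT/8)-1\ge\frac1{8\pi}\log(dT)-2$. ∎

For nonconstant real $\varphi\in A$, inequality (2) holds with $F=e^{i\varphi}$. It turns Theorem 3 into the bound for blocks of integer exponents in [12, Corollary 6.1]:
$$
\frac1N\sum_{n=l}^{l+N-1}\|e^{in\varphi}\|_A\ge e^{-\|\varphi\|_A}\Big(\frac1{8\pi}\log(dN)-2\Big)\qquad(l\in\mathbb Z,\ N\ge1).
$$

The proofs of Theorems 2 and 3 also apply word for word to functions on $\mathbb T^r$, with the same constants in every dimension.

## 5. An explicit threshold for integer powers

This complement is not needed for Theorems 1–3.

**Proposition 4.** *If $F$ is continuous, unimodular and not of the form $e^{i(mx+b)}$, then*
$$
\limsup_{n\to\infty}\frac{\|F^n\|_A}{\log n}\ge\frac1\pi .
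$$

*Proof.* Suppose that the upper limit is less than a finite number $\eta$. Since $\|F^{-n}\|_A=\|F^n\|_A$, Step 1 of Section 3 gives $F=e^{imx}e^{i\varphi}$ with $\varphi\in A$ real and nonconstant. Add a constant to $\varphi$, and move the origin to a boundary point of the set where $\varphi$ is minimal. Then $\varphi\ge0=\varphi(0)$, and $\varphi$ does not vanish identically in any neighbourhood of $0$.

For $0<\delta<1$ let $\chi(x)=\Delta(x/\delta)$ on $[-\pi,\pi]$. Since $c_k(\chi)=\delta K(\delta k)\ge0$, we have $\|\chi\|_A=\chi(0)=1$ and
$$
\|\chi\cdot(e^{ikx}-1)\|_A\le\min\big(2,\ \delta|k|\,\|K'\|_{L^1(\mathbb R)}\big).
$$
As $\varphi=\sum_kc_k(\varphi)(e^{ikx}-1)$, dominated convergence gives $\|\chi\varphi\|_A\to0$ as $\delta\to0$. (This is Wiener's classical localization argument.) Given $0<\varepsilon<1$, we can therefore fix $\delta$ so that
$$
\|\chi e^{iu\varphi}\|_A\le1+\|\chi\varphi\|_A\,e^{\|\varphi\|_A}\le1+\varepsilon\qquad(0\le u\le1).
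$$
It follows that, for some constant $C$ and all real $t$,
$$
\|\chi e^{it\varphi}\|_A\le(1+\varepsilon)\|F^{\lfloor t\rfloor}\|_A\le C+(1+\varepsilon)\eta\log(1+|t|).
$$

On the arc $|x|\le\varepsilon\delta$ we have $\chi\ge1-\varepsilon$, and $\varphi$ takes every value in some interval $[0,\rho]$ with $\rho>0$. So $g_j=\chi\,\Delta(N\varphi-j)$ vanishes for $j<0$ and has $\|g_j\|_A\ge1-\varepsilon$ for $0\le j\le\rho N$. Apply the Lemma to $K(t)\,c_k(\chi e^{itN\varphi})$ and sum over $k$, as in Section 3:
$$
(1-\varepsilon)\log(1+\rho N)\le\pi\int_{\mathbb R}K(t)\,\|\chi e^{itN\varphi}\|_A\,dt\le\pi(1+\varepsilon)\eta\log N+O(1).
$$
Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\eta\ge1/\pi$. ∎

The constant cannot exceed $2/\pi$. Take Kahane's example $F(x)=e^{i|x|}$ on $[-\pi,\pi]$, and let $n\ge1$. Then $|c_k(F^n)|$ equals $\frac12$ if $k=\pm n$, equals $\frac1\pi\big|\frac1{n-k}+\frac1{n+k}\big|$ if $n+k$ is odd, and vanishes otherwise. Hence
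$$
\|F^n\|_A=1+\frac4\pi\sum_{r=1}^n\frac1{2r-1}\sim\frac2\pi\log n .
$$

## References

The summation over $k$ in Section 3 is the $\ell^1$-valued case of Hardy's inequality. For the general vector-valued theory, which is not used here, see [2].

1. A. Beurling and H. Helson, *Fourier–Stieltjes transforms with bounded powers*, Math. Scand. 1 (1953), 120–126.
2. O. Blasco and A. Pełczyński, *Theorems of Hardy and Paley for vector-valued analytic functions and related classes of Banach spaces*, Trans. Amer. Math. Soc. 323 (1991), 335–367.
3. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
4. P. Jaming, K. Kellay and C. Saba, *The Littlewood problem and non-harmonic Fourier series*, arXiv:2303.10919.
5. J.-P. Kahane, *Transformées de Fourier des fonctions sommables*, Proc. Internat. Congr. Mathematicians (Stockholm, 1962), 114–131.
6. J.-P. Kahane, *Séries de Fourier absolument convergentes*, Springer, 1970.
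7. S. V. Konyagin, *On the Littlewood problem*, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 243–265.
8. S. V. Konyagin and I. D. Shkredov, *A quantitative version of the Beurling–Helson theorem*, Funct. Anal. Appl. 49 (2015), 110–121.
9. V. V. Lebedev, *Absolutely convergent Fourier series. An improvement of the Beurling–Helson theorem*, Funct. Anal. Appl. 46 (2012), 121–132.
10. O. C. McGehee, L. Pigno and B. Smith, *Hardy's inequality and the $L^1$ norm of exponential sums*, Ann. of Math. 113 (1981), 613–618.
11. F. L. Nazarov, *On a proof of the Littlewood conjecture by McGehee, Pigno and Smith*, St. Petersburg Math. J. 7 (1996), 265–275.
12. P. Ohrysko, *A proof of Kahane's conjecture in the Wiener algebra*, arXiv:2610.14981 (2026).
13. T. Sanders, *The quantitative Beurling–Helson theorem*, arXiv:2604.07324 (2026).
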